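\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{TheoremA}{Theorem A}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\a{\alpha}
\def\b{\beta}
\def\e{\varepsilon}
\def\P{{\mathcal P}}
\def\M{{\mathcal M}}
\DeclareMathOperator{\diam}{diam}

\title[The variational principle for unstable pressure]
{A short proof of the variational principle for unstable pressure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The variational principle of Hu, Wu and Zhu for the unstable pressure of a $C^1$ partially hyperbolic diffeomorphism is proved directly from the definitions, for every continuous potential, over both invariant and ergodic measures. The two inequalities come from the same device: conditional probabilities are approximated by continuous functions, and Jensen's inequality is applied to their products along orbits. No previous result on unstable entropy is used.
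\end{abstract}

\maketitle

\section{Introduction}

The variational principle of Ruelle \cite{Ru} and Walters \cite{W75} expresses topological pressure in terms of the entropies of invariant measures. For a partially hyperbolic diffeomorphism $f$, one may ask for such a principle that counts only the orbits separating along unstable leaves. Entropy along these leaves goes back to Ledrappier and Young \cite{LY}. For $C^1$ maps it was studied by Yang \cite{Yang} and by Hu, Hua and Wu \cite{HHW}, who defined the unstable metric entropy $h^u_\mu(f)$ used here and proved a variational principle for it. Hu, Wu and Zhu \cite{HWZ} then introduced the unstable pressure $P^u(f,\varphi)$ and showed that it is the supremum of $h^u_\mu(f)+\int\varphi\,d\mu$.

The proof in \cite{HWZ} rests on the theory built in \cite{HHW}. It uses a Shannon--McMillan--Breiman type formula for Bowen balls in unstable leaves, the independence of $h^u_\mu(f)$ from the partitions in its definition, and the affinity and upper semi-continuity of $\mu\mapsto h^u_\mu(f)$. Zhang, Li and Zhou \cite{ZLZ}, who treat sub-additive potentials, replace the first of these by a count with error $\log 2$ and a passage to powers of $f$. They still use the other results. Both papers estimate entropy from below by Misiurewicz's decomposition into blocks \cite{Mis}.

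The purpose of this paper is to prove the theorem of \cite{HWZ} (Theorem A) without these results, without powers of $f$, and without blocks. One elementary lemma takes their place (Lemma \ref{approx}): a conditional entropy is almost equal to $-\int\psi\,d\mu$, where $\psi$ is the logarithm of a continuous family of probability vectors. Conditioning on points gives the upper bound for $h^u_\mu(f)+\int\varphi\,d\mu$. Conditioning on a local unstable leaf and a finite itinerary gives the lower bound. In both cases the estimate holds because products of probabilities sum to one.

Several ideas are borrowed. The invariant measure in Proposition \ref{lower} is that of Misiurewicz (see \cite[Theorem 9.10]{W82}), placed on an unstable disc as in \cite{HHW,HWZ}. The two geometric lemmas of Section \ref{pressure} are also present in those papers, the second implicitly. Continuous partitions of unity entered entropy theory with Ghys, Langevin and Walczak \cite{GLW}, and Proposition \ref{upper} is close in spirit to Carrand's use of them \cite{Car} for ordinary entropy. The estimate \eqref{kraft} is a form of Kraft's inequality from coding theory \cite[Chapter 5]{CT}; on shift spaces, potentials normalized like $\psi$ are familiar from $g$-measures \cite{Led}. Ergodic measures are reached by Hopf's argument, as in \cite{LY}. That observation also occurs in a commented-out passage of the arXiv source of \cite{HWZ}.

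Section \ref{statements} contains the definitions and the statement. Section \ref{pressure} gives the two geometric lemmas, and Theorem A is proved in Section \ref{proof}.

\section{Definitions and statements of results}\label{statements}

Throughout, $M$ is a closed connected Riemannian manifold with distance $d$, and $f:M\to M$ is a $C^1$ partially hyperbolic diffeomorphism. Thus there is a $Df$-invariant splitting $TM=E^s\oplus E^c\oplus E^u$ with $\|Df|_{E^s}\|<1$, $\|Df^{-1}|_{E^u}\|<1$, and $\|Dfv^s\|<\|Dfv^c\|<\|Dfv^u\|$ for unit vectors of the three bundles at a common point. The bundle $E^u$ is continuous and is tangent to an invariant continuous foliation $W^u$ with complete $C^1$ leaves \cite{HPS}. Write $d^u$ for the distance along leaves ($d^u=\infty$ between different leaves) and $W^u(x,\delta)$ for the open $d^u$-ball. Then $d\le d^u$, the map $f^{-1}$ contracts $d^u$ uniformly, and $d^u(fy,fz)\le L\,d^u(y,z)$ for some $L\ge1$.

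Fix a small size $r>0$ for the local leaves $W^u_{\rm loc}(x)=W^u(x,r)$, and then a small $\e_0>0$. Here ``small'' means that the following standard facts hold, with $k=\dim M-\dim E^u$.
\begin{itemize}
\item[(W1)] There is $C\geq1$ such that $d^u(y,z)\le C\,d(y,z)$ whenever $d^u(y,z)<r$.
\item[(W2)] For every $A\subset M$ with $\diam A\le\e_0$ there is a continuous map $\pi_A:A\to[0,1]^k$ such that $\pi_A(y)=\pi_A(z)$ if and only if $d^u(y,z)<r$.
\end{itemize}
Indeed, (W1) holds because small unstable discs are graphs of uniformly bounded slope in exponential charts. For (W2), cover $M$ by finitely many foliation boxes whose plaques have $d^u$-diameter less than $r$. For small $\e_0$ one box contains the $2C\e_0$-neighborhood of $A$, and $\pi_A$ is its transverse coordinate. By (W1), points of $A$ with $d^u(y,z)<r$ are joined in their leaf without leaving this box, so they lie in one plaque.

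For a partition $\a$, let $\a(x)$ be the element containing $x$, let $\partial\a=\bigcup_{A\in\a}\partial A$, and let $\a_0^{n-1}=\bigvee_{i=0}^{n-1}f^{-i}\a$. The \emph{$n$-name} of $y$ is the word $(\a(y),\dots,\a(f^{n-1}y))\in\a^n$. If $\mu$ is a Borel probability measure and $\eta$ is a measurable partition, $\mu_x^\eta$ denotes the conditional measure on $\eta(x)$. For finite $\a$,
\[
H_\mu(\a|\eta)=-\int\log\mu_x^\eta(\a(x))\,d\mu(x)=\int H_{\mu_x^\eta}(\a)\,d\mu(x).
\]

Let $\P$ be the set of finite Borel partitions of $M$ into sets of diameter at most $\e_0$. For $\b\in\P$ put $\b^u(x)=\b(x)\cap W^u_{\rm loc}(x)$. By (W2), $\b^u$ is the partition into fibers of the Borel map $x\mapsto(\b(x),\pi_{\b(x)}(x))$, so it is measurable. Given $\mu$, let $\P^u$ consist of those $\b^u$ for which $\b^u(x)$ contains a neighborhood of $x$ in its leaf for $\mu$-a.e.\ $x$. This is the case whenever $\mu(\partial\b)=0$. Denote by $\M_f(M)$ and $\M^e_f(M)$ the sets of invariant and of ergodic probability measures.

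\begin{definition}[\cite{HHW}]
The \emph{unstable metric entropy} of $\mu\in\M_f(M)$ is
\[
h^u_\mu(f)=\sup_{\eta\in\P^u}\ \sup_{\a\in\P}h_\mu(f,\a|\eta),
\quad\text{where}\quad
h_\mu(f,\a|\eta)=\limsup_{n\to\infty}\frac1nH_\mu(\a_0^{n-1}|\eta).
\]
\end{definition}

Let $\varphi\in C(M,\mathbb R)$, $S_n\varphi=\sum_{i=0}^{n-1}\varphi\circ f^i$ and $d^u_n(y,z)=\max_{0\le i<n}d^u(f^iy,f^iz)$. A subset of a leaf is \emph{$(n,\e)$ u-separated} if its points have pairwise $d^u_n$-distances at least $\e$. A bounded subset $D$ of a leaf is relatively compact in the leaf, so its $(n,\e)$ u-separated subsets $E$ have bounded cardinality. Taking the supremum over these $E$, put
\[
Z_n(D,\e)=\sup_E\sum_{y\in E}e^{S_n\varphi(y)},\qquad
P(D,\e)=\limsup_{n\to\infty}\frac1n\log Z_n(D,\e).
\]

\begin{definition}[\cite{HWZ}]
The \emph{unstable topological pressure} of $f$ at $\varphi$ is
\[
P^u(f,\varphi)=\lim_{\delta\to0}\ \sup_{x\in M}\ \lim_{\e\to0}P\big(\overline{W^u(x,\delta)},\e\big).
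\]
\end{definition}

\begin{TheoremA}[Hu--Wu--Zhu]
For every $C^1$ partially hyperbolic diffeomorphism $f:M\to M$ and every $\varphi\in C(M,\mathbb R)$,
\[
P^u(f,\varphi)=\sup_{\mu\in\M_f(M)}\Big\{h^u_\mu(f)+\int\varphi\,d\mu\Big\}
=\sup_{\mu\in\M^e_f(M)}\Big\{h^u_\mu(f)+\int\varphi\,d\mu\Big\}.
\]
\end{TheoremA}

The case $\varphi=0$ is the variational principle for unstable entropy of \cite{HHW}.

\section{Unstable topological pressure}\label{pressure}

\begin{lemma}\label{cover}
If $D$ is a bounded subset of a leaf and $\e>0$, then $P(D,\e)\le P^u(f,\varphi)$.
\end{lemma}

\begin{proof}
Given $\delta>0$, cover $D$ by finitely many discs $D_j=\overline{W^u(x_j,\delta)}$. Then $Z_n(D,\e)\le\sum_jZ_n(D_j,\e)$, so $P(D,\e)\le\max_jP(D_j,\e)$. The right side does not decrease as $\e\to0$, so it is at most $\sup_x\lim_{\e'\to0}P(\overline{W^u(x,\delta)},\e')$. Let $\delta\to0$.
\end{proof}

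The next lemma says that, on a small disc, the name of a point determines which local leaves its orbit visits.

\begin{lemma}\label{names}
Let $\a\in\P$ satisfy $C\diam\a<\min\{\e,r/L\}$. If $d^u(y,z)<r$ and $y,z$ have the same $n$-name, then $d^u_n(y,z)<\e$, and $f^iy,f^iz$ lie in the same element of $\a^u$ for $0\le i<n$.
\end{lemma}

\begin{proof}
If $i<n$ and $d^u(f^iy,f^iz)<r$, then (W1) gives $d^u(f^iy,f^iz)\le C\diam\a<\min\{\e,r/L\}$, and hence $d^u(f^{i+1}y,f^{i+1}z)<r$. Both claims follow by induction.
\end{proof}

\section{The variational principle}\label{proof}

\subsection{Two properties of entropy}
For a probability vector $(p_w)$ and finitely many numbers $b_w>0$, Jensen's inequality gives
\begin{equation}\label{jensen}
\sum_wp_w(\log b_w-\log p_w)\le\log\sum_wb_w ,
\end{equation}
where terms with $p_w=0$ are omitted. The only other tool is the following.

\begin{lemma}\label{approx}
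Let $\mu$ be a Borel probability measure on $M$ and $\a$ a finite Borel partition. Let $T$ be a Borel map from $M$ to a compact metric space $Y$, and $\xi$ the partition into its fibers. For every $\rho>0$ there are continuous functions $g_A:Y\to(0,1]$, $A\in\a$, with $\sum_Ag_A=1$, such that the bounded function $\psi(y)=\log g_{\a(y)}(Ty)$ satisfies
\[
-\int\psi\,d\mu\le H_\mu(\a|\xi)+\rho .
\]
\end{lemma}

\begin{proof}
Write $\mu_y^\xi(A)=p_A(Ty)$ with $p_A:Y\to[0,1]$ Borel. Choose continuous $p_{A,j}:Y\to[0,1]$ converging to $p_A$ at $T_*\mu$-a.e.\ point. Fix $t>0$ with $t\,\#\a<\rho$, and put $g_A=(p_{A,j}+t)/\sum_{B\in\a}(p_{B,j}+t)$. By bounded convergence, as $j\to\infty$,
\[
-\int\psi\,d\mu\longrightarrow-\int\log\frac{\mu_y^\xi(\a(y))+t}{1+t\,\#\a}\,d\mu(y)\le H_\mu(\a|\xi)+t\,\#\a .
\]
So any large $j$ will do.
\end{proof}

\subsection{Proof of the variational principle}
We begin with the upper bound.

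\begin{proposition}\label{upper}
For every $\mu\in\M_f(M)$, we have $h^u_\mu(f)+\int\varphi\,d\mu\le P^u(f,\varphi)$.
\end{proposition}

\begin{proof}
Fix $\a\in\P$, $\eta\in\P^u$ and $\rho>0$. Apply Lemma \ref{approx} with $T$ the identity of $M$. Then $H_\mu(\a|\xi)=0$, so $\psi(y)=\log g_{\a(y)}(y)$ satisfies $\int\psi\,d\mu\ge-\rho$. Choose $\e>0$ so that each function $\varphi+\log g_A$ changes by at most $\rho$ between points at distance less than $\e$.

Given $x$ and $n$, let $E$ be a maximal $(n,\e)$ u-separated subset of $\eta(x)$. For a word $w=(A_0,\dots,A_{n-1})\in\a^n$ put
\[
b_w=\sum_{z\in E}e^{S_n\varphi(z)}\prod_{i=0}^{n-1}g_{A_i}(f^iz).
\]
Since $\sum_Ag_A=1$, we have $\sum_wb_w=\sum_{z\in E}e^{S_n\varphi(z)}\le Z_n(\eta(x),\e)$. By maximality, each $y\in\eta(x)$ has $d^u_n(y,z)<\e$ for some $z\in E$. If $w$ is the $n$-name of $y$, keeping only this $z$ in $b_w$ gives
\[
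S_n(\varphi+\psi)(y)\le n\rho+\log b_w .
\]
Now apply \eqref{jensen}, with $p_w$ the $\mu^\eta_x$-measure of the set of points with name $w$:
\[
F_n(x):=\frac1n\Big(H_{\mu_x^\eta}(\a_0^{n-1})+\int S_n(\varphi+\psi)\,d\mu_x^\eta\Big)\le\rho+\frac1n\log Z_n(\eta(x),\e).
\]
By Lemma \ref{cover}, $\limsup_nF_n\le P^u(f,\varphi)+\rho$ almost everywhere. The functions $F_n$ are measurable and uniformly bounded. Hence the invariance of $\mu$ and Fatou's lemma give
\[
h_\mu(f,\a|\eta)+\int(\varphi+\psi)\,d\mu=\limsup_{n\to\infty}\int F_n\,d\mu\le P^u(f,\varphi)+\rho .
\]
Since $\int\psi\,d\mu\ge-\rho$, and $\rho$, $\a$, $\eta$ are arbitrary, the proposition follows.
\end{proof}

For the lower bound we estimate each term in the chain rule for $H_\mu(\a_0^{n-1}|\a^u)$ separately.

\begin{proposition}\label{lower}
Let $D=\overline{W^u(x,\delta)}$ with $2\delta<r$, and let $\e>0$. There are $\mu\in\M_f(M)$ and $\a\in\P$ with $\mu(\partial\a)=0$ such that
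\[
P(D,\e)\le h_\mu(f,\a|\a^u)+\int\varphi\,d\mu .
\]
\end{proposition}

\begin{proof}
Choose $(n,\e)$ u-separated sets $E_n\subset D$ with $z_n:=\sum_{y\in E_n}e^{S_n\varphi(y)}\ge\frac12Z_n(D,\e)$, and put
\[
\nu_n=\frac1{z_n}\sum_{y\in E_n}e^{S_n\varphi(y)}\delta_y,\qquad
\mu_n=\frac1n\sum_{i=0}^{n-1}f^i_*\nu_n .
\]
Along some subsequence, $\frac1n\log z_n\to P(D,\e)$ and $\mu_n$ converges weak$^*$ to a measure $\mu$, which is invariant. Cover $M$ by finitely many small balls with $\mu$-null boundaries. They generate a partition $\a\in\P$ with $\mu(\partial\a)=0$ and $C\diam\a<\min\{\e,r/L\}$.

Fix $m\ge1$ and $\rho>0$. The elements of $\a^u\vee\a_0^{m-1}$ are the fibers of
\[
T:M\to Y=\a^m\times[0,1]^k,\qquad
Ty=\big(\a(y),\dots,\a(f^{m-1}y),\pi_{\a(y)}(y)\big).
\]
Apply Lemma \ref{approx} to $T$ and the partition $f^{-m}\a$, whose elements we index by $A\in\a$. It gives a bounded function $\psi(y)=\log g_{\a(f^my)}(Ty)$ with
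\begin{equation}\label{psi}
-\int\psi\,d\mu\le H_\mu(f^{-m}\a\,|\,\a^u\vee\a_0^{m-1})+\rho .
\end{equation}
This function is continuous at every point outside the $\mu$-null set $\bigcup_{i=0}^mf^{-i}\partial\a$. Therefore $\int\psi\,d\mu_n\to\int\psi\,d\mu$ along the subsequence, by the portmanteau theorem.

For $y\in D$ write $A_j=\a(f^jy)$. By Lemma \ref{names}, $A_0,\dots,A_i$ determine $\pi_{A_i}(f^iy)$. So there are maps $t_i:\a^{i+m}\to Y$, defined arbitrarily on words that do not occur in $D$, with
\[
T(f^iy)=t_i(A_0,\dots,A_{i+m-1})\qquad\text{for all }y\in D.
\]
By the same lemma, distinct points of $E_n$ have distinct $n$-names. Hence
\begin{equation}\label{kraft}
\sum_{y\in E_n}e^{S_n\psi(y)}\le\sum_{A_0,\dots,A_{n+m-1}\in\a}\ \prod_{i=0}^{n-1}g_{A_{i+m}}\big(t_i(A_0,\dots,A_{i+m-1})\big)=(\#\a)^m .
\end{equation}
The equality is obtained by summing over $A_{n+m-1},A_{n+m-2},\dots,A_m$ in this order; each of these sums equals $1$.

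Apply \eqref{jensen} with $p_y=e^{S_n\varphi(y)}/z_n$ and $b_y=e^{S_n\psi(y)}$, $y\in E_n$. By \eqref{kraft},
\[
\log z_n+n\int(\psi-\varphi)\,d\mu_n\le m\log\#\a .
\]
Divide by $n$ and pass to the limit along the subsequence. This gives $P(D,\e)\le\int(\varphi-\psi)\,d\mu$. Since $\rho$ is arbitrary, \eqref{psi} shows that
\[
H_\mu(f^{-m}\a\,|\,\a^u\vee\a_0^{m-1})\ge P(D,\e)-\int\varphi\,d\mu\qquad\text{for every }m\ge1 .
\]
By the chain rule, $H_\mu(\a_0^{n-1}|\a^u)$ is the sum of the left sides over $1\le m<n$. Dividing by $n$ and letting $n\to\infty$ finishes the proof.
\end{proof}

To pass to ergodic measures we use two textbook facts about conditional measures (see \cite[Chapters 5 and 6]{EW}).
\begin{itemize}
\item[(E1)] \emph{Ergodic decomposition.} Let $\theta_x$ be the weak$^*$ limit of $\frac1n\sum_{i=0}^{n-1}\delta_{f^{-i}x}$ when it exists. Let $\zeta$ be the partition into level sets of $x\mapsto\theta_x$, the points with no limit forming one more element. If $\mu\in\M_f(M)$, then for $\mu$-a.e.\ $x$ the measure $\theta_x$ exists, is ergodic, and equals $\mu^\zeta_x$.
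\item[(E2)] \emph{Transitivity.} If $\eta$ and $\zeta$ are measurable partitions and $\eta$ refines $\zeta$, then for $\mu$-a.e.\ $x$ the family $\{\mu^\eta_y\}$ is also a system of conditional measures for $\mu^\zeta_x$ and $\eta$.
\end{itemize}

\begin{proof}[Proof of Theorem A]
Let $s$ be the supremum of $h^u_\nu(f)+\int\varphi\,d\nu$ over ergodic $\nu$. By Proposition \ref{upper}, it suffices to show that $P^u(f,\varphi)\le s$. So it suffices to show that $P(D,\e)\le s$ for all $D$ and $\e$ as in Proposition \ref{lower}. Take $\mu$ and $\a$ from that proposition, and put $\eta=\a^u$.

Points of one unstable leaf have asymptotic backward orbits, so $\eta$ refines the partition $\zeta$ of (E1). By (E1) and (E2),
\[
H_\mu(\a_0^{n-1}|\eta)=\iint H_{\mu_y^\eta}(\a_0^{n-1})\,d\theta_x(y)\,d\mu(x)=\int H_{\theta_x}(\a_0^{n-1}|\eta)\,d\mu(x).
\]
The last integrand is at most $n\log\#\a$. Dividing by $n$ and using Fatou's lemma, we get
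\[
P(D,\e)\le h_\mu(f,\a|\eta)+\int\varphi\,d\mu\le\int\Big(h_{\theta_x}(f,\a|\eta)+\int\varphi\,d\theta_x\Big)d\mu(x).
\]
For $\mu$-a.e.\ $x$, the measure $\theta_x$ is ergodic and $\theta_x(\partial\a)=0$, so that $\eta\in\P^u$ with respect to $\theta_x$. The integrand on the right is therefore at most $s$ almost everywhere.
\end{proof}

\begin{remark}
The expansion of $W^u$ was used only to see that $\eta$ refines $\zeta$. Propositions \ref{upper} and \ref{lower}, and with them the first equality of Theorem A, hold for any $f$-invariant continuous foliation with $C^1$ leaves tangent to a continuous distribution.
\end{remark}

\end{document}
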